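# Log-Concave Maximum Likelihood Does Not Self-Regularize in Five or More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum likelihood estimator of a log-concave density on $\mathbb R^d$ needs no tuning parameter, and its logarithm is piecewise affine. Polyanskiy and Wu conjectured that it also chooses its own complexity, typically using $O(n^{(d-1)/(d+1)})$ pieces for $n$ observations when $d\ge2$. We study this question by regarding the fitted log-density as the Lagrange multiplier of a high-dimensional system of estimating equations, and its pieces as the equations selected. We show that the conjecture is false for every $d\ge5$. Whenever the true log-density has a nonsingular Hessian on a set of positive measure, the estimator has at least a constant multiple of $n$ pieces, and a positive fraction of the observations are knots. The order $n$ for the knots is the largest possible, and the result covers every Gaussian distribution. We also show that penalizing the number of selected equations restores the conjectured order for every log-concave density.

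*Keywords:* Estimating equations; Log-concave density; Moment selection; Penalized likelihood; Self-regularization.

*MSC2020 subject classifications:* Primary 62G07; secondary 62G20, 52A41.

## 1 Introduction

Shape constraints make it possible to estimate a density by maximum likelihood without choosing a bandwidth or a model size. Log-concavity is a leading example for multivariate data. The log-concave maximum likelihood estimator (MLE) exists and is unique, and its logarithm is piecewise affine with knots at some of the observations (Cule, Samworth and Stewart, 2010). Its accuracy is well understood. For $d\ge2$ it attains, up to logarithms, the minimax rate $n^{-2/(d+1)}$ in squared Hellinger distance (Kim and Samworth, 2016; Kur, Dagan and Rakhlin, 2019).

Much less is known about the size of the fitted model. Polyanskiy and Wu (2020) proved that the nonparametric MLE of a univariate Gaussian mixture has only $O(\log n)$ components for subgaussian data, and called this *self-regularization*. The phenomenon has since been established in all dimensions by Han, Shen and Wu (2026) for means restricted to a hypercube, and by Jiang (2026) for a randomly reweighted likelihood. Reading the minimax rate as an effective dimension divided by $n$, Polyanskiy and Wu (2020, Section 5.6) conjectured that the log-concave MLE typically has

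$$O\big(n^{(d-1)/(d+1)}\big)\ \text{ pieces when } d\ge2. \tag{1.1}$$

The available evidence does not decide (1.1). Robeva, Sturmfels and Uhler (2019) showed that every regular subdivision of a point configuration arises from a suitably weighted likelihood, but this does not describe independent samples. Every vertex of the convex hull of the data is a knot, which gives order $n^{(d-1)/(d+1)}$ knots in expectation for the uniform law on a ball (Raynaud, 1970). This agrees with (1.1), and we know of no larger lower bound for a log-concave population.

In this paper we disprove (1.1) for all $d\ge5$. Our argument has a parallel in the treatment of high-dimensional estimating equations by Chang, Tang and Wu (2018). They identify sparsity of the Lagrange multiplier with a selection among the equations, and enforce it by a penalty. Stochastic errors then need to be controlled only over selections of the size actually used, while the optimality conditions constrain the equations left out. Our reasoning runs in the opposite direction. If the multiplier of the log-concave MLE were sparse, its stochastic error would be small, and the fit would be locally close to the truth. We then exhibit an estimating inequality that such a fit violates. Their idea of penalizing the multiplier gives an estimator that does satisfy (1.1).

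The threshold $d=5$ is where the entropy integral of convex functions starts to diverge polynomially. Such divergence is known to affect the risk of minimum contrast estimators (Birgé and Massart, 1993), including convex least squares (Kur, Gao, Guntuboyina and Sen, 2024). Here we determine its effect on the structure of the estimator.

Section 2 introduces the multiplier and measures the complexity of sparse multipliers. Section 3 gives the main result, and Section 4 studies the penalized estimator. Section 5 discusses the remaining cases. Proofs are in Section 6, with two lemmas proved in the Supplementary Material that follows it.

## 2 Log-concave likelihood and estimating equations

### 2.1 An overview of the estimator and its Lagrange multiplier

We write $|\cdot|$ for the Euclidean norm, $B(z,\rho)$ for a closed ball, and $B_\rho=B(0,\rho)$. The logarithm of the $\varepsilon$-covering number of a function class $\mathcal F$ in the supremum norm is $\mathcal H(\varepsilon,\mathcal F)$.

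Let $X_1,\dots,X_n$ be independent with law $P_0$ and density $f_0=e^{-g_0}$, where $g_0:\mathbb R^d\to(-\infty,\infty]$ is convex and lower semicontinuous. Both $d$ and $f_0$ are fixed. Let $\hat f=e^{-\hat g}$ maximize $\sum_i\log f(X_i)$ over all such densities. We use two known facts.

* For $n\ge d+1$, almost surely $\hat g$ is unique and is a *tent function*: its epigraph is the convex hull of finitely many upward vertical rays. These rays lie over the observations (Cule, Samworth and Stewart, 2010).
* Almost surely, $\hat g\to g_0$ uniformly on compact subsets of the interior of the support of $f_0$. Almost everywhere convergence is due to Cule and Samworth (2010), and convexity makes it locally uniform (Rockafellar, 1970, Theorem 10.8).

The *pieces* of a tent function are the maximal $d$-dimensional polytopes on which it is affine. Its *knots* are their vertices. The knots of $\hat g$ are observations, so there are at most $n$ of them.

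**Proposition 1.** *If $h$ is bounded and continuous and $\hat g+h$ is convex, then*
$$\sum_{i=1}^n h(X_i)\ge n\int h\hat f. \tag{2.1}$$

This optimality condition is standard. In the dual formulation, $\hat f$ has maximum entropy among the densities that satisfy $\int\psi f\le n^{-1}\sum_i\psi(X_i)$ for every convex $\psi$, and $\hat g$ is the Lagrange multiplier; see Koenker and Mizera (2010) and Dümbgen, Samworth and Schuhmacher (2011). Each piece corresponds to a selected block of $d+1$ estimating equations, which match its mass and first moment to those of the observations allocated to it. Thus (1.1) asserts that the multiplier is sparse even though it is not penalized.

### 2.2 Sparse Lagrange multipliers

Bronshtein (1976) proved that a class of uniformly bounded, uniformly Lipschitz convex functions on a fixed ball satisfies
$$\mathcal H(\varepsilon,\mathcal F)\le C\varepsilon^{-d/2}. \tag{2.2}$$
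We need the corresponding bound for selections of size $k$. Fix $\rho,L>0$. Let $\mathcal M_k$ consist of the functions on $B_\rho$ that are maxima of at most $k$ affine functions, each with slope and intercept bounded by $L$.

**Proposition 2.** *There is $C=C(d,\rho,L)$ such that, for all $k\ge1$ and $0<\varepsilon\le k^{-2/d}$,*
$$\mathcal H(\varepsilon,\mathcal M_k)\le Ck\log\big(ek^{-2/d}/\varepsilon\big).$$

Rounding the coefficients gives the usual bound of order $k\log(1/\varepsilon)$, as in Balázs, György and Szepesvári (2015). That bound would cost a logarithm in our main result. Proposition 2 removes the loss by describing each affine function relative to a coarse approximation of the maximum. Its packing step is an analogue for functions of the bound on Macbeath regions in Arya, Arya, da Fonseca and Mount (2022). We give a direct proof.

## 3 The number of selected equations without a penalty

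By Alexandrov's theorem, at almost every interior point $x$ of the support there is a matrix $H(x)\succeq0$ with
$$g_0(x+v)=g_0(x)+\nabla g_0(x)^{\mathrm T}v+\tfrac12v^{\mathrm T}H(x)v+o(|v|^2). \tag{3.1}$$
Let $\Omega$ be the set of these points at which $H(x)$ is positive definite.

**Condition 1.** $P_0(\Omega)>0$.

Condition 1 requires neither global smoothness nor any restriction on the support. We have $P_0(\Omega)=1$ for Gaussian laws, for their truncations to convex bodies, and for products of logistic laws.

We first count the selected equations near a single point.

**Proposition 3.** *Let $d\ge5$. There are constants $S,\kappa_0>0$, depending only on $d$, with the following property. For $x\in\Omega$, put*
$$A=\{H(x)/2\}^{-1/2},\qquad r_n=S^{1/4}\{nf_0(x)\det A\}^{-1/(2d)},\qquad E_n(x)=x+r_nAB_{10}.$$
*With probability tending to one, the number of knots of $\hat g$ in $E_n(x)$ and the number of its pieces contained in $E_n(x)$ are both at least $\kappa_0\,nf_0(x)\operatorname{vol}\{E_n(x)\}$.*

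The quantity $nf_0(x)\operatorname{vol}\{E_n(x)\}$ is asymptotically the number of observations in $E_n(x)$. Integrating over $x$ gives the main result.

**Theorem 1.** *For every $d\ge5$ there is $c_d>0$ such that the following holds for every log-concave $f_0$ and every open $U\subset\mathbb R^d$. With probability tending to one, the number of knots of $\hat g$ in $U$ and the number of its pieces contained in $U$ are both at least*
$$c_d\,P_0(\Omega\cap U)\,n.$$
*In particular, under Condition 1 the number of knots has exact order $n$, and (1.1) fails.*

The knots occur wherever the true log-density has nonsingular curvature, so they are not a boundary effect. The conclusion also holds if pieces are counted as the simplices of a refining triangulation, since this can only increase their number.

Theorem 1 is compatible with the known risk bounds. Structure at the spacing $n^{-1/d}$ of the data changes a smooth log-density by about $n^{-2/d}$. This has a negligible effect on the Hellinger loss, but when $d\ge5$ it raises the likelihood by more than coarser structure can.

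## 4 A penalized log-concave likelihood

Following Chang, Tang and Wu (2018), we now charge the multiplier for the equations it selects. We use a counting penalty in place of their convex one.

Let $\mathcal A_n$ be the set of affine functions whose $d+1$ coefficients lie in $\{j/n:j\in\mathbb Z,\ |j|\le n^2\}$. For nonempty $J\subset\mathcal A_n$, let $f_J$ be the density proportional to $\exp(-\max_{a\in J}a)$, whenever this function is integrable. Its logarithm has at most $\#J$ affine pieces. Define
$$\tilde J\in\arg\max_J\Big\{\sum_{i=1}^n\log f_J(X_i)-\tau\,\#J\Big\},\qquad\tau=(\log n)^3, \tag{4.1}$$
and write $d_H^2(f,f_0)=\int(\sqrt f-\sqrt{f_0})^2$.

**Theorem 2.** *Let $d\ge4$. For every log-concave $f_0$,*
$$\mathbb E\,\#\tilde J=O\big(n^{(d-1)/(d+1)}\big),\qquad \mathbb E\,d_H^2(f_{\tilde J},f_0)=O\big(n^{-2/(d+1)}\log^3n\big),$$
*with constants that may depend on $f_0$.*

Hence the size proposed in (1.1) is statistically sufficient, although the unpenalized likelihood does not choose it. The proof combines the argument of Barron and Cover (1991) with Dudley's (1974) approximation of convex bodies.

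## 5 Discussion

Theorem 1 refutes the conjecture in every dimension $d\ge5$. Our argument does not decide it for $d\in\{2,3,4\}$. It also does not cover densities whose log-Hessian is singular almost everywhere, such as uniform densities. We have no matching upper bound for the number of pieces, which may exceed the number of knots. Finally, it would be interesting to know whether the fraction of observations that are knots converges, when $P_0(\Omega)=1$, to a constant depending only on $d$.

## 6 Proofs

Positive constants $C,c$ may change from line to line. They depend only on $d$ unless stated otherwise. We write "w.p.a.1" for events whose probability tends to one. The centres of a cover can be taken inside the covered class by doubling the radius, and we do so without comment.

### 6.1 Proof of Proposition 1

Since $s\ge1+\log s$, the function $\hat g$ minimizes $\sum_ig(X_i)+n\int e^{-g}$ over lower semicontinuous convex $g$ with $0<\int e^{-g}<\infty$. The function $\hat g+th$ is convex for $0\le t\le1$. The right derivative of the criterion at $t=0$ is therefore nonnegative, which is (2.1). ∎

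### 6.2 Proof of Proposition 2

Here constants may also depend on $\rho$ and $L$. Put $t=k^{-2/d}$. By (2.2), $\mathcal M_k$ has a $t$-net of at most $e^{Ck}$ of its own members. Fix one such member $v$ and set $u=v+2t$. Every $g\in\mathcal M_k$ within distance $t$ of $v$ satisfies $t\le u-g\le3t$.

Discard from $g$ the affine functions that never attain the maximum on $B_\rho$. The remaining ones belong to
$$\mathcal A=\Big\{a\text{ affine}:\ |a(0)|\le L,\ |\nabla a|\le L,\ t\le\min_{B_\rho}(u-a)\le3t\Big\}.$$
On affine functions lying strictly below $u$, define the metric
$$\varrho(a,b)=\sup_{B_\rho}\Big|\log\frac{u-a}{u-b}\Big|.$$
We claim that, for $0<\theta\le1$, every $\theta$-separated set $\mathcal N\subset\mathcal A$ satisfies
$$\#\mathcal N\le Ck\theta^{-(d+1)}. \tag{6.1}$$

Identify an affine function with its coefficient vector in $\mathbb R^{d+1}$. For $a\in\mathcal A$, define
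$$V_a=\{w\text{ affine}:|w|\le u-a\text{ on }B_\rho\},\qquad W_a=\{x\in B_\rho:(u-a)(x)\le4t\}.$$
The set $W_a$ is compact and convex with nonempty interior. Take a simplex of maximal volume in $W_a$, with barycentric coordinates $\beta_0,\dots,\beta_d$. Maximality implies $|\beta_j|\le1$ on $W_a$.

Let $x_0$ minimize $u-a$. For $x\in B_\rho$, put $\lambda=t/(u-a)(x)\in(0,1]$. By convexity, $(1-\lambda)x_0+\lambda x\in W_a$. Hence
$$|\beta_j(x)|\le2/\lambda=2(u-a)(x)/t.$$
It follows that $\sum_jw_j\beta_j\in V_a$ whenever $\max_j|w_j|\le t/(2d+2)$. The linear map from coefficients to values at the vertices has absolute determinant $d!$ times the volume of the simplex. Therefore
$$\operatorname{vol}(V_a)\operatorname{vol}(W_a)\ge ct^{d+1}. \tag{6.2}$$

If $b\in a+(\theta/4)V_a$, then $\varrho(a,b)\le\theta/3$. Thus the sets $\{a+(\theta/4)V_a\}\times W_a$, for $a\in\mathcal N$, are disjoint. All of them lie in
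$$\Gamma=\{(b,x):\ x\in B_\rho,\ |\nabla b|\le C,\ b\le u\text{ on }B_\rho,\ u(x)-b(x)\le5t\}.$$

On $\Gamma$ use the volume-preserving coordinates $x$, $z=x+\nabla b$ and $b(x)$; this is Minty's change of variables. Any two members of $\Gamma$ satisfy
$$(\nabla b-\nabla b')^{\mathrm T}(x-x')=b(x)-b'(x)+b'(x')-b(x')\ge-10t.$$
If they have the same $z$, this says $|x-x'|^2\le10t$. The variable $z$ is bounded, and given $x$, the value $b(x)$ lies in an interval of length $5t$. Hence $\operatorname{vol}(\Gamma)\le Ct^{1+d/2}$. Together with (6.2) and $t^{-d/2}=k$, this proves (6.1).

Now take $\mathcal N$ maximal, and replace each affine function in $g$ by a member of $\mathcal N$ within $\varrho$-distance $\theta$. The resulting maximum $g'$ satisfies
$$e^{-\theta}(u-g)\le u-g'\le e^\theta(u-g),$$
so $|g-g'|\le6\theta t$. By (6.1), $\mathcal N$ has at most $(C\theta^{-(d+1)})^k$ subsets of size at most $k$. Taking $\theta=\varepsilon/(6t)$ and summing over $v$ completes the proof. ∎

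### 6.3 Proof of Proposition 3

Let $Q(y)=|y|^2$, and let $a_z(y)=Q(y)-|y-z|^2$ be its tangent plane at $z$. Let $\mathcal C$ consist of the restrictions to $B_7$ of convex functions $G$ satisfying
$$|G-Q|\le1\quad\text{on }B_{10}. \tag{6.3}$$
All subgradients of such functions at points of $B_7$ have norm at most $34$. Let $\mathcal C_k\subset\mathcal C$ consist of the restrictions of tent functions that satisfy (6.3) and have either at most $k$ knots in $B_{10}$ or at most $k$ pieces contained in $B_{10}$.

A *rule* $D$ assigns to each $G\in\mathcal C$ a measurable function $DG$ on $\mathbb R^d$ that vanishes outside $B_6$ and satisfies
$$|DG|\le2,\qquad \sup|DG-DG'|\le2\sup_{B_7}|G-G'|.$$
A rule is *feasible* if $DG$ is continuous and $G+DG$ is convex for every convex $G:\mathbb R^d\to(-\infty,\infty]$ satisfying (6.3). We need two lemmas.

**Lemma 1.** *For each $\delta\in(0,1)$ there are $\eta(\delta)>0$ and a finite set $\mathcal D_\delta$ of feasible rules, depending only on $d$ and $\delta$, with the following property. If $G\in\mathcal C$ and*
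$$\int DG\cdot(G-Q)\ge-\eta(\delta)\quad\text{for all }D\in\mathcal D_\delta,$$
*then $|G-Q|\le\delta$ on $B_1$.*

**Lemma 2.** *Let $d\ge5$ and $N\ge1$. Let $Y_1,\dots,Y_n$ be i.i.d. with $n\mathbb P(Y_1\in B_7)\le2\operatorname{vol}(B_7)N$, and put $Z(h)=\sum_i\{h(Y_i)-\mathbb Eh(Y_i)\}$. There is $C_1=C_1(d)$ such that, for every rule $D$ and every integer $1\le k\le N$,*
$$\mathbb P\Big\{\sup_{G\in\mathcal C}|Z(DG)|>C_1N^{1-2/d}\Big\}\le3\exp(-N^{1-4/d}),$$
$$\mathbb P\Big\{\sup_{G\in\mathcal C_k}|Z(DG)|>C_1N^{1/2}k^{1/2-2/d}\Big\}\le3\exp(-k^{1-4/d}).$$

**Step 1: the estimating inequalities at scale $r$.** Fix $x\in\Omega$ and define
$$G_r(y)=r^{-2}\{\hat g(x+rAy)-g_0(x)-r\nabla g_0(x)^{\mathrm T}Ay\}.$$
Define $G_r^0$ in the same way with $g_0$ in place of $\hat g$, and set
$$Y_i=(rA)^{-1}(X_i-x),\qquad N_r=nf_0(x)r^d\det A,\qquad w_r(y)=\frac{f_0(x+rAy)}{f_0(x)}.$$
The density of $Y_i$ is $N_rw_r/n$. Let $Z_r$ be the process of Lemma 2 for these variables. By (3.1), $G_r^0\to Q$ and $w_r\to1$ uniformly on $B_{10}$ as $r\to0$.

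Suppose that $G_r$ satisfies (6.3). Let $h$ be continuous and supported in $B_6$, with $|h|\le2$ and $G_r+h$ convex. Proposition 1 gives
$$Z_r(h)\ge N_r\int hw_r\big[\exp\{-r^2(G_r-G_r^0)\}-1\big].$$
Put $s(r)=r^2N_r^{2/d}$. Expanding the exponential yields
$$\int h\,(G_r-Q)\ge-\frac{Z_r(h)}{s(r)N_r^{1-2/d}}-\omega(r), \tag{6.4}$$
where $\omega(r)\to0$ as $r\to0$. The function $\omega$ is deterministic and does not depend on $n$ or $h$.

**Step 2: descent to the scale $r_n$.** Put $\eta_0=\eta(1/100)$ and $S=2C_1/\eta_0$. The function $s$ is increasing, $s(r_n)=S$, and $N_{r_n}$ has order $\sqrt n$.

Choose $r_0>0$ such that $x+r_0AB_{10}$ lies in the interior of the support and, for all $r\le r_0$,
$$\omega(r)\le\eta_0/2,\qquad |G_r^0-Q|\le\tfrac12\ \text{ and }\ \tfrac12\le w_r\le2\ \text{ on }B_{10}.$$
Consider the scales $r=10^jr_n\le r_0$, $j\ge0$. The largest exceeds $r_0/10$, so consistency of $\hat g$ gives (6.3) at that scale w.p.a.1.

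By Lemma 2, w.p.a.1 we have $\sup_{\mathcal C}|Z_r(DG)|\le C_1N_r^{1-2/d}$ at all these scales and for all $D\in\mathcal D_{1/100}$. Indeed, the failure probabilities sum to at most
$$C\sum_{j\ge0}\exp\{-(10^{jd}N_{r_n})^{1-4/d}\}\to0.$$

On these events, suppose that (6.3) holds at one of the scales $r$. For $h=DG_r$ with $D\in\mathcal D_{1/100}$, the right side of (6.4) is at least $-\eta_0$. Lemma 1 then gives $|G_r-Q|\le1/100$ on $B_1$. Since $G_{r/10}(y)=100\,G_r(y/10)$, this is (6.3) at scale $r/10$. By induction, (6.3) holds at scale $r_n$ w.p.a.1.

From now on $r=r_n$, and we drop the subscript $r$.

**Step 3: an estimating function supported between the observations.** Put $\sigma=N^{-1/d}$. Consider the disjoint balls $B(z,\sigma)$ with $z\in3\sigma\mathbb Z^d\cap B_{1/4}$. For large $n$, their number lies between $cN$ and $CN$.

A given observation $Y_i$ falls in a given ball with probability at most $2\operatorname{vol}(B_1)/n$. Each ball is therefore empty with probability at least $c$. The indicators of emptiness have nonpositive covariances, because $1-p-p'\le(1-p)(1-p')$. By Chebyshev's inequality, the set $\mathcal Z$ of centres of empty balls has at least $cN$ members w.p.a.1.

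Define
$$q=\tfrac12Q+\tfrac14,\qquad b(y)=\tfrac12\sum_{z\in\mathcal Z}(\sigma^2-|y-z|^2)_+.$$
Each function $q(y)+(\sigma^2-|y-z|^2)/2$ is affine, and $q+b$ is the maximum of $q$ and these functions. Hence $q+b$ is convex. Moreover, $b(Y_i)=0$ for every $i$, and $\int b=c\,\sigma^{d+2}\,\#\mathcal Z$. So there is $c_1=c_1(d)>0$ such that, w.p.a.1,
$$Z(b)=-N\int bw\le-c_1N^{1-2/d}. \tag{6.5}$$

**Step 4: a sparse multiplier violates (6.4).** Choose $\delta\le1/10$ with $2\delta\operatorname{vol}(B_1)\le c_1/(4S)$. Since $d\ge5$, we can then choose $\kappa\in(0,1/2)$ such that
$$\zeta:=C_1(2\kappa)^{1/2-2/d}\le\min\{c_1/4,\ S\eta(\delta)/2\}.$$
Both choices depend only on $d$. Let $k=\lceil\kappa N\rceil$, and introduce the rule $D_0G=(q-G)_+\mathbf 1_{B_1}$. By Lemma 2, w.p.a.1,
$$\sup_{G'\in\mathcal C_k}|Z(DG')|\le\zeta N^{1-2/d}\qquad\text{for all }D\in\mathcal D_\delta\cup\{D_0\}. \tag{6.6}$$

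Work on the event where (6.3), (6.5) and (6.6) hold, and suppose that $G\in\mathcal C_k$. For large $n$, (6.4), (6.6) and Lemma 1 give $|G-Q|\le\delta$ on $B_1$. Consequently $q>G$ on $B_{1/2}$, which contains the support of $b$. Also, $q<G$ at the points of $B_1$ with $|y|^2>0.7$.

Take $h=D_0G+b$. Then $G+h$ equals $\max(G,q+b)$ on $B_1$, and equals $G$ wherever $|y|^2>0.7$. Convexity is a local property, so $G+h$ is convex. The function $h$ is continuous and bounded by $2$, so (6.4) applies. With (6.5) and (6.6), it gives
$$\frac{c_1}{4S}\ \ge\ \int h\,(G-Q)\ \ge\ \frac{c_1-\zeta}{S}-\omega(r_n)\ \ge\ \frac{3c_1}{4S}-\omega(r_n).$$
This is false for large $n$.

Thus, w.p.a.1, $G$ satisfies (6.3) and $G\notin\mathcal C_k$. This means that $E_n(x)$ contains more than $\kappa N$ knots and more than $\kappa N$ pieces. Since $nf_0(x)\operatorname{vol}\{E_n(x)\}=N\operatorname{vol}(B_{10})$, the proposition holds with $\kappa_0=\kappa/\operatorname{vol}(B_{10})$. ∎

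### 6.4 Proof of Theorem 1

We may assume that $P_0(\Omega\cap U)>0$. By Lusin's theorem, there is a compact set $F\subset\Omega\cap U$ with $P_0(F)\ge P_0(\Omega\cap U)/2$ on which $H$ is continuous. Write $E_n(x)=x+n^{-1/(2d)}M(x)B_1$. The matrix $M(x)$ is continuous and positive definite on $F$.

For large $n$, we have $E_n(x)\subset U$ for all $x\in F$. By uniform continuity, we also have $M(x)B_1\subset2M(x')B_1$ whenever $x,x'\in F$ and $E_n(x)$ meets $E_n(x')$.

Fix a point $v$ that belongs to some $E_n(x')$ with $x'\in F$. The set $\{x\in F:v\in E_n(x)\}$ has volume at most $2^d\operatorname{vol}\{E_n(x')\}$. On this set, $\operatorname{vol}\{E_n(x)\}\ge2^{-d}\operatorname{vol}\{E_n(x')\}$. Hence, for every $v\in\mathbb R^d$,
$$\int_F\frac{\mathbf 1\{v\in E_n(x)\}}{\operatorname{vol}\{E_n(x)\}}\,dx\le4^d.$$

Let $\Pi_n$ be either the set of knots in $U$ or the set of barycentres of the pieces contained in $U$. Let $I_n(x)$ be the indicator of the event in Proposition 3. Summing the last display over $v\in\Pi_n$ gives
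$$4^d\,\#\Pi_n\ge\kappa_0n\int_FI_n(x)f_0(x)\,dx.$$
By Proposition 3, Fubini's theorem and dominated convergence, $\mathbb E\int_F(1-I_n)f_0\to0$. The integral on the right therefore exceeds $P_0(F)/2$ w.p.a.1. The theorem follows with $c_d=4^{-d-1}\kappa_0$. ∎

### 6.5 Proof of Theorem 2

Here constants may depend on $f_0$, and $n$ is large.

**Step 1: an oracle inequality.** Put $\Lambda(J)=\sum_i\log(f_J/f_0)(X_i)$ and
$$W=\sum_J\exp\big\{\tfrac12\Lambda(J)+\tfrac n2d_H^2(f_J,f_0)-\tfrac\tau4\#J\big\}.$$
Since $\int\sqrt{f_Jf_0}\le\exp\{-d_H^2(f_J,f_0)/2\}$, we have $\mathbb EW\le(1+e^{-\tau/4})^{\#\mathcal A_n}\le e$. Bound $W$ below by its term at $\tilde J$, and use (4.1) to compare $\tilde J$ with any fixed $J_0$. Jensen's inequality gives
$$\tfrac\tau4\,\mathbb E\,\#\tilde J+\tfrac n2\,\mathbb E\,d_H^2(f_{\tilde J},f_0)\le1+\tfrac\tau2\,\#J_0+\tfrac n2\,\mathrm{KL}(f_0\|f_{J_0}).$$
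Set $\delta=\tau n^{-2/(d+1)}$. It suffices to find $J_0$ with
$$\#J_0\le Cn^{(d-1)/(d+1)},\qquad \mathrm{KL}(f_0\|f_{J_0})\le C\delta. \tag{6.7}$$

**Step 2: Lipschitz minorants.** Log-concave densities have exponential tails, so $g_0(x)\ge\alpha|x|-\beta$ for some $\alpha\in(0,1]$ and $\beta\in\mathbb R$. Together with the unimodality of $f_0$ on lines, this gives $\int|\nabla g_0|f_0<\infty$.

Let $m=\min g_0$, and for $L\ge1$ let $g_L(x)=\min_y\{g_0(y)+L|x-y|\}$. This function is convex and $L$-Lipschitz, has minimum $m$, and lies between $\alpha|x|-\beta$ and $g_0$. It equals $g_0$ wherever $|\nabla g_0|\le L$.

We have $\{g_L\le t\}\subset\{g_0\le t\}+B_{(t-m)/L}$. By monotonicity of surface area for convex sets, the two sublevel sets differ in volume by at most $C(1+t-m)^d/L$. Integrating against $e^{-t}dt$ gives
$$\int(e^{-g_L}-f_0)\le C/L. \tag{6.8}$$

**Step 3: selection of affine functions.** Let $T=2\log n$. Let $L$ run through $1,2,4,\dots,L_*$, where $1/(2\delta)<L_*\le1/\delta$. Put $\varepsilon_L=(\delta L)^{1/2}\le1$ and $\sigma^2=\varepsilon_L/L$.

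For each level $t=m+j\varepsilon_L\le m+T$, $j\ge1$, the convex body $K=\{g_L\le t\}$ lies in $B_{C\log n}$. Consider the pairs $(y,u)$ with $y\in\partial K$ and $u$ a unit outer normal at $y$. The points $y+u$ form the boundary of $K+B_1$, so they have a $\sigma$-net of size at most $C(\sigma^{-1}\log n)^{d-1}$.

Since $t>m$, each pair $(y',u')$ in the net has a subgradient $\lambda u'\in\partial g_L(y')$ with $0<\lambda\le L$. Select the affine minorant $t+\lambda u'^{\mathrm T}(x-y')$.

Any $x$ with $g_L(x)\ge t$ can be written as $y+su$ with $s\ge0$. Take a net pair with $|y+u-y'-u'|\le\sigma$. Since $(u-u')^{\mathrm T}(y-y')\ge0$, both $|y-y'|$ and $|u-u'|$ are at most $\sigma\le1$. Hence
$$u'^{\mathrm T}(x-y')\ge u'^{\mathrm T}(y-y')\ge(u'-u)^{\mathrm T}(y-y')\ge-\sigma^2.$$
The corresponding minorant is therefore at least $t-\varepsilon_L$ at $x$.

Also select the constant $m$ and the $2d$ functions $\pm\alpha x_l-\beta$. The maximum $g$ of all the selected functions satisfies, for every $L$,
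$$\min(g_L,m+T)-2\varepsilon_L\le g\le g_0,\qquad g(x)\ge\alpha|x|_\infty-\beta. \tag{6.9}$$
As $d\ge4$, the number of selected functions is at most
$$C(\log n)^d\sum_LL^{(d-3)/4}\delta^{-(d+1)/4}\le C(\log n)^d\delta^{-(d-1)/2}\le Cn^{(d-1)/(d+1)}.$$

**Step 4: the approximation error.** Let $f\propto e^{-g}$ and $\Delta=g_0-g\ge0$, with $\Delta f_0=0$ where $f_0=0$. Then
$$\mathrm{KL}(f_0\|f)=\log\int e^{-g}-\int\Delta f_0\le\int(e^{-g}-f_0-\Delta f_0).$$
Let $R$ be the set where $g_0$ is differentiable, $|\nabla g_0|\le L_*$ and $g_0\le m+T$. Markov's inequality and $\int\sqrt{f_0}<\infty$ give $P_0(R^c)\le C\delta$.

On $R$, apply (6.9) with the smallest admissible $L\ge|\nabla g_0|$. This gives $\Delta\le2$ and $\Delta^2\le C\delta(1+|\nabla g_0|)$. The integrand is at most $C\Delta^2f_0$ there, so $R$ contributes at most $C\delta$.

On $R^c$, the integrand is at most
$$e^{-g}\le e^{2-g_{L_*}}+\min\big(e^{2-m-T},\,e^{\beta-\alpha|x|_\infty}\big).$$
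By (6.8), the first term has integral at most $C\delta$ over $R^c$. The second has integral at most $C/n$, as we see by bounding the minimum by the geometric mean. Thus $\mathrm{KL}(f_0\|f)\le C\delta$.

All selected coefficients are bounded by $CL_*\log n\le n$. Rounding them to the grid changes $g(x)$ by at most $C(1+|x|)/n$. By the second bound in (6.9), this changes the divergence by $O(1/n)$. The rounded functions form a set $J_0$ satisfying (6.7). ∎

## Supplementary Material

### Proof of Lemma 1

We use one rule that raises $G$ and one that lowers it. Both are defined on $B_7$ and extended by zero.

For $z\in B_5$, let $D_z^+G=(a_z-G)_+$. By (6.3), this function is at most $1$ and is supported in $B(z,1)$.

For $z\in B_1$, let $D_z^-G=\Psi-G$, where
$$\Psi(y)=\sup\{a(y):\ a\text{ affine},\ a\le G\text{ on }B_7,\ a(z)\le Q(z)\}.$$
The function $a_y-1$ is admissible in this supremum, so $Q-1\le\Psi\le G$. If $a$ supports $G$ at $y\in B_7$, then applying (6.3) at $y$ and at $(y+z)/2$ gives
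$$a(z)\le Q(z)+3-|y-z|^2/2.$$
Hence $\Psi=G$ outside $B(z,3)$. If $\sup_{B_7}|G-G'|\le e$ and $a$ is admissible for $G$, then $a-e$ is admissible for $G'$. So $G\mapsto\Psi$ does not increase supremum distances.

Thus $D_z^+$ and $D_z^-$ are rules. In both cases $G+DG$ is convex on $B_7$ and agrees with $G$ outside $B_6$, so it is convex everywhere. It also satisfies (6.3). Therefore both rules are feasible, and $h=DG$ is $68$-Lipschitz. In particular,
$$\int h^2\ge c\,|h(z)|^{d+2}. \tag{S.1}$$

For $\eta\in(0,1)$, take the rules $D_z^+$ with $z$ in a finite $\eta$-net of $B_5$, and the rules $D_z^-$ with $z$ in a finite $\eta$-net of $B_1$. Suppose that $\int DG\cdot(G-Q)\ge-\eta$ for all of them.

For $h=D_z^+G$, we have $G-Q\le-h$ wherever $h>0$. Hence $\int h^2\le\eta$. Since $h(z)=(Q-G)_+(z)$, (S.1) and Lipschitz continuity give
$$G\ge Q-\eta'\quad\text{on }B_5,\qquad\text{where }\eta'=C\eta^{1/(d+2)}.$$

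For $h=D_z^-G$ and $y\in B(z,3)$, the function $a_y-\eta'$ is admissible in the definition of $\Psi$. Indeed, it lies below $G$ on $B(y,1)\subset B_5$ by the last display, and elsewhere on $B_7$ by (6.3). So $\Psi\ge Q-\eta'$, and hence $G-Q\ge|h|-\eta'$, on the support of $h$. As $h\le0$, it follows that $\int h^2\le\eta+C\eta'$.

Since $|h(z)|\ge G(z)-Q(z)$, (S.1) and Lipschitz continuity give $G\le Q+C(\eta')^{1/(d+2)}$ on $B_1$. Choosing $\eta$ small enough proves the lemma. ∎

### Proof of Lemma 2

We first bound the entropy of $\mathcal C_k$. If $G$ satisfies (6.3) and is affine on a segment $[y,y']\subset B_{10}$, comparison at the midpoint gives $|y-y'|^2\le8$. Therefore every piece that meets $B_7$ is contained in $B_{10}$.

If at most $k$ pieces are contained in $B_{10}$, then on $B_7$ the function $G$ is a maximum of at most $k$ affine functions with bounded coefficients.

Suppose instead that the set $V$ of knots in $B_{10}$ has at most $k$ members. Define $G^\circ(p)=\max_{v\in V}\{p^{\mathrm T}v-G(v)\}$ on $B_{34}$. This is again a maximum of at most $k$ affine functions with bounded coefficients, and
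$$G(y)=\max_{p\in B_{34}}\{p^{\mathrm T}y-G^\circ(p)\},\qquad y\in B_7.$$
To see this, write $y$ as a convex combination of the knots of a piece containing it. This shows that $G^\circ(p)\ge p^{\mathrm T}y-G(y)$ for all $p$. Equality holds when $p$ is a subgradient of $G$ at $y$. The map $G^\circ\mapsto G$ does not increase supremum distances.

Proposition 2 therefore applies to both parts of $\mathcal C_k$. Use it for $\varepsilon\le k^{-2/d}$, and use (2.2) for larger $\varepsilon$ and for $\mathcal C$. Since $d>4$, we obtain
$$\int_0^2\sqrt{\mathcal H(\varepsilon,\mathcal C_k)}\,d\varepsilon\le Ck^{1/2-2/d},\qquad \int_{N^{-2/d}}^2\sqrt{\mathcal H(\varepsilon,\mathcal C)}\,d\varepsilon\le CN^{1/2-2/d}. \tag{S.2}$$

Let $N'$ be the number of $Y_i$ in $B_7$, and let $1\le t\le N$. By Bernstein's inequality, $|N'-\mathbb EN'|\le C\sqrt{Nt}$ with probability at least $1-2e^{-t}$. On this event $N'\le CN$.

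Condition on the set of indices with $Y_i\in B_7$. For $h$ supported in $B_7$,
$$Z(h)=Z'(h)+(N'-\mathbb EN')\,\mathbb E\{h(Y_1)\mid Y_1\in B_7\},$$
where $Z'(h)$ is a centred sum of $N'$ i.i.d. terms. By Hoeffding's inequality, $Z'(h)-Z'(h')$ is subgaussian with variance proxy $N'\sup|h-h'|^2$. It is also bounded by $2N'\sup|h-h'|$.

Apply Dudley's chaining bound, stopped at a scale $\varepsilon_0\ge0$, and then the bounded differences inequality (Boucheron, Lugosi and Massart, 2013, Chapters 13 and 6). For $\mathcal F=\mathcal C$ or $\mathcal C_k$, with probability at least $1-3e^{-t}$,
$$\sup_{G\in\mathcal F}|Z(DG)|\le C\Big\{N\varepsilon_0+\sqrt N\int_{\varepsilon_0}^2\sqrt{\mathcal H(\varepsilon,\mathcal F)}\,d\varepsilon+\sqrt{Nt}\Big\}.$$
For $\mathcal C$, take $\varepsilon_0=N^{-2/d}$ and $t=N^{1-4/d}$. For $\mathcal C_k$, take $\varepsilon_0=0$ and $t=k^{1-4/d}$. Both assertions now follow from (S.2). ∎
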